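\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MTS}{\textsc{Minimum Temporal Spanner}\xspace}
\newcommand{\TSN}{\textsc{Temporal Steiner Network}\xspace}
\newcommand{\CSP}{\textsc{Binary CSP}\xspace}
\newcommand{\ra}{\mathsf{a}}
\newcommand{\rb}{\mathsf{b}}
\newcommand{\rc}{\mathsf{c}}
\newcommand{\re}{\mathsf{e}}

\title{Tight Bounds for Minimum Temporal Spanners\\ Parameterized by Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
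A temporal spanner is a subset of the time edges of a temporal graph along which every vertex can still reach every other vertex. Casteigts, D\"oring, Molter, and Zehavi showed that a minimum spanner of a happy (simple and proper) temporal graph can be found in time $n^{O(d^2)}$, where $d$ is the vertex cover number. They also proved W[1]-hardness, by a reduction from $k$-\textsc{Clique} with $d=O(k^3)$.

We close the gap between these results. Binary constraint satisfaction with $k$ constraints reduces in polynomial time to the spanner problem on happy graphs with $d=O(\sqrt{k})$. Conversely, the spanner problem reduces to $f(d)\,n^{O(d)}$ instances of binary constraint satisfaction with $O(d^2)$ constraints. Hence exponent $o(d^2)$ is possible for spanners if and only if exponent $o(k)$ is possible for constraint satisfaction. Moreover, time $n^{O(d^{2-\varepsilon})}$ is impossible unless \textsc{3-SAT} on formulas of size $N$ can be solved in time $2^{O(N^{1-\delta})}$ for some $\delta>0$.

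We also answer a question of Casteigts et al.\ by showing that the problem is in XP on all temporal graphs. The exponent remains $O(d^2)$ for non-strict paths. For strict paths it is $2^{O(d)}$, and under the same hypothesis it must be $2^{\Omega(d)}$.
\end{abstract}

\section{Introduction}

In a \emph{temporal graph}, edges are available only at specified times, and a path has to use its edges in chronological order. The graph is \emph{temporally connected} (TC) if such a path exists for every ordered pair of vertices. A \emph{temporal spanner} is a set of time edges that preserves this property. Spanners take the place of spanning trees, but their size depends on the graph~\cite{KKK} and can be forced to be quadratic~\cite{AF}. \MTS asks for a smallest one.

The problem comes in several forms. Labels along a path may be required to increase (the \emph{strict} setting) or only not to decrease (the \emph{non-strict} setting). One may count time edges (\textsc{Min-Label}) or edges of the underlying graph (\textsc{Min-Edge}). All forms coincide on \emph{happy} graphs, in which each edge has one label and adjacent edges have different labels. We study how the running time depends on the vertex cover number $d$ of the underlying graph.

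\paragraph{Known Results.}
Hardness in different settings is due to Akrida et al.~\cite{AGMS}, Axiotis and Fotakis~\cite{AF}, and Casteigts and Corsini~\cite{CC}. The closest work to ours is by Casteigts, D\"oring, Molter, and Zehavi~\cite{CDMZ}. They prove that the problem is NP-hard and W[1]-hard for $d$ on happy graphs, and they solve it on these graphs in time $n^{O(d^2)}$. Their reduction starts from $k$-\textsc{Clique} and has $d=O(k^3)$. Even if $k$-\textsc{Clique} needs exponent $\Omega(k)$, this leaves the exponent for spanners anywhere between $d^{1/3}$ and $d^2$. They ask whether the problem remains in XP on graphs that are not happy.

\paragraph{Contributions.}
Our main result identifies the exponent on happy graphs with that of a standard problem. We reduce \CSP with $k$ constraints to \MTS with $d=O(\sqrt k)$ (Theorem~\ref{thm:hard}), and we reduce \MTS back to \CSP with $O(d^2)$ constraints (Theorem~\ref{thm:algo}). Neither reduction loses a logarithmic factor. Consequently, without any complexity assumption,
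\begin{quote}
\MTS on happy graphs can be solved in time $f(d)\,n^{o(d^2)}$ if and only if \CSP can be solved in time $f'(k)\,n^{o(k)}$,
\end{quote}
and the same holds for the exponents $O(d^\alpha)$ and $O(k^{\alpha/2})$, for every $\alpha\in[1,2]$ (Corollary~\ref{cor:equiv}). For $k$-\textsc{Clique}, our reduction gives $d=O(k)$.

Such reductions are traditionally combined with the Exponential Time Hypothesis (ETH). Recent preprints report that ETH is false; see~\cite{MIT,Ring}. We therefore use only \emph{Weak ETH}~\cite{MIT}, which says that \textsc{3-SAT} on formulas of size $N$ has no $2^{O(N^{1-\delta})}$-time algorithm for any $\delta>0$. Under this hypothesis, $d^2$ cannot be replaced by $d^{2-\varepsilon}$ in the running time of~\cite{CDMZ} (Corollary~\ref{cor:weak}).

Our second contribution answers the question of~\cite{CDMZ}: the problem is in XP in both settings and both versions. The settings behave very differently, however. For non-strict paths the equivalence above continues to hold. For strict paths we obtain time $n^{O(d\,3^d)}$, and an exponent that is exponential in $d$ is necessary under Weak ETH (Theorem~\ref{thm:strict}). Table~\ref{tab:results} gives an overview.

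\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Article & Instances & Algorithm & Hardness\\
\midrule
\cite{CDMZ} & happy & $n^{O(d^2)}$ & $k$-\textsc{Clique}, $d=O(k^3)$\\
\midrule
This paper & happy & $n^{O(d^2)}$ & \CSP, $d=O(\sqrt k)$\\
This paper & non-strict, or proper & $n^{O(d^2)}$ & \CSP, $d=O(\sqrt k)$\\
This paper & strict & $n^{O(d\,3^d)}$ & $k$-\textsc{Clique}, $d\le4\log k+O(1)$\\
\bottomrule
\end{tabular}
\caption{Previous and new results. For \CSP, $k$ is the number of constraints.}\label{tab:results}
\end{table}

\paragraph{Further Related Work.}
The use of sparse constraint satisfaction for lower bounds goes back to Marx~\cite{Marx}; see also~\cite{KMPS}. Eiben et al.~\cite{EKPS} encode $k$ constraints in \textsc{Directed Steiner Network} with $O(\sqrt k)$ terminals. This is the closest analogue of our main reduction, but there the graph need not have a small vertex cover. Komusiewicz et al.~\cite{KMMS} study structural parameters for spanners whose underlying graph is a tree.

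Several of our tools come from earlier work. Comparing two values by the order of edges at a common vertex, and supplying the remaining reachabilities through early and late routers, are ideas of~\cite{CDMZ}. Our structural lemmas develop their VC-tree lemma. Paths forced by private time windows appear in~\cite{AF}. We also use the Ruzsa--Szemer\'edi graphs of Fischer et al.~\cite{FLNRRS}, and Behrend's sphere argument~\cite{Behrend} in the way it is used to construct unique paths~\cite{Hesse,CE}.

\section{Preliminaries and Problem Definition}

A \emph{temporal graph} $\G=(V,\E)$ has at least two vertices and a set $\E$ of \emph{time edges} $(uv,t)$, where $t$ is the \emph{label}. Forgetting labels gives the \emph{underlying graph}, whose vertex cover number we denote by $d$. The graph is \emph{simple} if every edge has one label, \emph{proper} if distinct time edges with a common endpoint have distinct labels, and \emph{happy} if it is both. We write $n$ for the input size. Only the order of the labels matters, so we assume that they lie in $[n]$. Logarithms are binary.

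A \emph{temporal walk} is a walk along time edges whose labels are non-decreasing in the non-strict setting and increasing in the strict setting. Every temporal walk contains a temporal path with the same ends. On proper graphs the two settings have the same temporal paths. A \emph{spanner} is a set $H\subseteq\E$ such that $(V,H)$ is TC. Its \emph{cost} is $|H|$ in the \textsc{Min-Label} version and the number of its underlying edges in the \textsc{Min-Edge} version.

\begin{quote}
\MTS\\
\emph{Input:} A TC graph $\G$ and an integer $K$.\\
\emph{Question:} Does $\G$ have a spanner of cost at most $K$?
\end{quote}

Our reductions pass through \TSN. Here we are given a simple temporal graph, a set $P$ of ordered pairs of distinct vertices called \emph{demands}, and an integer $K$. The question is whether some set of at most $K$ edges contains a temporal path for every demand. The instance is \emph{feasible} if the set of all edges does. Whenever a reduction meets an infeasible instance, it outputs a fixed no-instance.

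In \CSP we are given variables over a domain $[q]$ and $k$ constraints, each listing the allowed value pairs of two variables. The question is whether all constraints can be satisfied. We assume that every variable occurs in a constraint.

By \emph{Weak ETH} we mean that, for every $\delta>0$, \textsc{3-SAT} with $N$ variables and clauses in total cannot be solved in time $2^{O(N^{1-\delta})}$. This is the size formulation of~\cite[Corollary~2.3]{MIT}. We will combine it with the following unconditional result.

\begin{proposition}[{\cite{Marx}; in this form \cite[Sections 3 and 4.1]{KMPS}}]\label{prop:embed}
Given a \CSP instance with $N$ variables, constant domain size, and a constraint graph of bounded degree, and given an even $k$ with $6\le k\le N$, one can compute an equivalent instance with $O(k)$ constraints in time $2^{O((N/k)\log k)}N^{O(1)}$.
\end{proposition}

Finally, suppose that some vertices are given start times. A walk from such a vertex may only use labels that are at least its start time (greater than its start time, in the strict setting). The empty walk arrives at the start time.

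\begin{lemma}\label{lem:forest}
Let $X$ be a vertex cover of size $d$, and let $H\subseteq\E$. For any start times, $H$ contains a forest with at most $2d$ edges and at most $d$ vertices outside $X$ whose paths realize the earliest arrival times in $H$ of all reachable vertices of $X$.
\end{lemma}
\begin{proof}
Earliest arrival times of all reachable vertices are realized by a forest rooted at start vertices~\cite{KKK,BFJ}. For each $x\in X$ keep its parent edge. If its parent lies outside $X$, keep also the parent edge of that vertex, which leads back into $X$. Roots contribute no parent edge.
\end{proof}

\section{Hardness for Happy Temporal Graphs}\label{sec:hard}

In this section we prove our main theorem.

\begin{theorem}\label{thm:hard}
Given an instance of \CSP with $k$ constraints, one can compute in polynomial time an equivalent instance of \MTS whose temporal graph is happy and has vertex cover number $O(\sqrt k)$.
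\end{theorem}

\begin{corollary}\label{cor:weak}
Under Weak ETH, there is no $\varepsilon>0$ for which \MTS on happy graphs can be solved in time $2^{d^{O(1)}}n^{O(d^{2-\varepsilon})}$.
\end{corollary}

We begin with an informal description. We first turn the constraints into about $D^2$ inequalities, where $D=O(\sqrt k)$. A value is chosen by choosing a vertex outside the cover. An inequality is tested at a cover vertex, called a \emph{hub}, by letting a path arrive from one chosen vertex and leave towards another. Each of the $O(D)$ hubs thus performs about $D$ tests. The difficulty is that a source which has reached a hub can use all later edges of that hub. Most tests are therefore in danger of being bypassed.

The graph has a left and a right half. Each half consists of groups of hubs, and each group is traversed in $\Theta(D)$ successive time windows. \emph{Window demands} force one path in each window, and these paths perform the tests. \emph{Batch demands} force each choice to be the same in both halves. There are about $D^2$ demands of each kind, but only $O(D)$ terminals. Terminals can be reused without creating bypasses thanks to two extremal constructions. One needs the groups to be large and the other needs them to be small, and a group size of about $2^{(\log D)^{2/3}}$ suits both. A final TC gadget converts the demands into temporal connectivity.

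\paragraph{Chains of inequalities.}
An instance of \textsc{Chain Tiling} has a set $U$ of \emph{tiles}, a relation $R_u\subseteq[q]^2$ for each tile $u$, and two partitions of $U$ into sequences of length at most three. These are the \emph{left chains} and the \emph{right chains}. We must choose $(\alpha_u,\beta_u)\in R_u$ for all $u$ so that $\alpha$ is non-decreasing along each left chain and $\beta$ is non-decreasing along each right chain. This is a variant of \textsc{Grid Tiling with $\le$}~\cite{MS}, with chains in place of rows and columns.

\begin{lemma}\label{lem:chain}
\CSP with $k$ constraints reduces in polynomial time to \textsc{Chain Tiling} with at most $15k$ tiles.
\end{lemma}
\begin{proof}
Replace each variable $x$ by two variables $x^1,x^2$ with an equality constraint on $(x^1,x^2)$, and move each constraint on $(x,y)$ to $(x^1,y^2)$. There are now at most $3k$ constraints. Each becomes a tile with its own relation.

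Let $c_1,\dots,c_r$ be the constraints containing $x^1$. Add tiles $p_1,p'_1,\dots,p_r,p'_r$ with the equality relation, the left chains $(p_i,c_i,p'_i)$, and the right chains $(p'_i,p_{i+1})$, with indices modulo $r$. Do the same for $x^2$ with left and right exchanged. Every tile lies in one chain of each kind. The inequalities of a variable form a cycle, so they hold exactly when all its occurrences have the same value.
\end{proof}

\paragraph{Notation.}
Fix a \textsc{Chain Tiling} instance. We may assume that all relations are nonempty. Let $D$ be the maximum of $\lceil\sqrt{|U|}\rceil$ and a sufficiently large constant, and put
\[
L:=2^{\lceil(\log D)^{2/3}\rceil},\qquad W:=30D.
\]
Then $L^2\le D$. A matching is \emph{induced} if it contains every edge of the graph whose two ends it covers. Part~(a) of the next lemma is essentially the construction of~\cite{FLNRRS}.

\begin{lemma}\label{lem:extremal}
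The following objects can be constructed in time polynomial in $D$.
\begin{enumerate}
\item[(a)] A bipartite graph with sides $\Gamma$ and $A$ of size $O(D/L)$ whose edge set is the disjoint union of induced matchings $M_1,\dots,M_L$, each of size at least $3D/L$.
\item[(b)] Sets $\Lambda^-,\Lambda^+$ of size $O(D)$, and elements $s(g,w)\in\Lambda^-$ and $t(g,w)\in\Lambda^+$ for all $g\in\Gamma$ and $w\in[W]$, with the following property. If $s(g',w_1)=s(g,w)$, $t(g',w_2)=t(g,w)$, and $w_1\le w_2$, then $g'=g$ and $w_1=w_2=w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $h$ be the least multiple of $4$ with $h\ge6\log L$, and let $m=2h$. A Hamming ball of radius $h/4$ in $\{0,1\}^h$ has at most $2^{5h/6}$ elements. We can therefore greedily choose $L$ words at pairwise distance at least $h/4$. Replacing each bit by $01$ or $10$ gives vectors $u_1,\dots,u_L\in\{0,1\}^m$ such that
\[
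h/4\le\langle u_\sigma-u_{\sigma'},u_\sigma\rangle\le h\qquad\text{for }\sigma\ne\sigma'.
\]
Take the sides $[m]^m$ and $[m+1]^m$. Split the residues modulo $2h$ into eight intervals of $h/4$ residues. For each $\sigma$, choose an interval $J_\sigma$ that contains $\langle x,u_\sigma\rangle\bmod 2h$ for at least $m^m/8$ points $x\in[m]^m$. Let $M_\sigma$ consist of the edges $(x,x+u_\sigma)$ for these points. The matchings are edge-disjoint.

Suppose that $M_\sigma$ covers $x$ and $x'+u_\sigma$, and that an edge of $M_{\sigma'}$ joins them. Then $x-x'=u_\sigma-u_{\sigma'}$. The number $\langle x-x',u_\sigma\rangle$ is at distance less than $h/4$ from a multiple of $2h$, which forces $\sigma'=\sigma$. So $M_\sigma$ is induced. Finally, $m^m=2^{O(\log L\log\log L)}\le D/L$ and $(m+1)^m\le3m^m$. Hence $\lceil24D/(Lm^m)\rceil$ disjoint copies of this graph have the required sizes.

(b) Now let $m=\lceil\sqrt{\log D}\rceil$, $C=\lceil W^{1/m}\rceil$, and $c=\lfloor C/m\rfloor$. Put $\Lambda^-=[C]^m$ and $\Lambda^+=[C+c]^m$. As $W^{1/m}\ge m$, both sets have size $O(W)$. The vectors of $[c]^m$ have at most $mc^2\le C^2$ different norms, and $c\ge C/(2m)$. So some norm is shared by at least
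\[
\frac{W}{(2m)^mC^2}\ \ge\ \frac{D}{2^{O(\sqrt{\log D}\,\log\log D)}}\ \ge\ |\Gamma|
\]
vectors. Assign distinct vectors $u_g$ of this norm to the elements $g\in\Gamma$. Let $s(g,1),\dots,s(g,W)$ be distinct points of $\Lambda^-$, sorted by non-decreasing inner product with $u_g$. Put $t(g,w)=s(g,w)+u_g$.

Under the assumptions in~(b), write $x=s(g,w)=s(g',w_1)$ and $x'=s(g',w_2)$. Then $x+u_g=x'+u_{g'}$, and so
\[
-\tfrac12\|u_g-u_{g'}\|^2=\langle u_g-u_{g'},u_{g'}\rangle=\langle x'-x,u_{g'}\rangle\ge0.
\]
Thus $g'=g$ and $x'=x$, which gives $w_1=w_2=w$.
\end{proof}

\paragraph{Classes and batches.}
Color the left chains with the colors $1,\dots,L$ as evenly as possible, and do the same for the right chains. The \emph{signature} of a tile consists of the colors of its two chains and its positions in them. Split the tiles of each signature into \emph{classes} of size $D$ and at most one smaller class.

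A left color is carried by at most $3\lceil D^2/L\rceil\le6D^2/L$ tiles and $9L$ signatures. It is therefore carried by at most $6D/L+9L\le15D/L$ classes. The same holds for right colors, and there are at most $15D$ classes in total.

The tiles of one chain lie in different classes, and a left chain shares a class with fewer than $3D$ other left chains. By greedy coloring, the left chains of color $\sigma$ can be partitioned into at most $3D$ nonempty \emph{batches}, each containing at most one tile of every class. A batch has at most $15D/L$ chains. Give the batches of color $\sigma$ distinct \emph{addresses} $(ga,i)\in M_\sigma\times[L]$, where $g\in\Gamma$ and $a\in A$.

\paragraph{The left half.}
We call the elements of $\Gamma$ \emph{groups}. Each group has \emph{windows} $1,\dots,W$, and each window has \emph{positions} $0,\dots,4L+1$. Split the windows into $2L-1$ consecutive intervals of length at least $\lfloor15D/L\rfloor$, called \emph{rounds}.

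A batch of color $\sigma$ with address $(ga,i)$ is placed in round $\sigma+L-i$ of group $g$. Its chains occupy distinct windows of this round, and the $p$th tile of a chain is at position $4(i-1)+p$. The group, the round, and $i$ determine the batch, so no position is used twice. Unused positions are \emph{blank}. In particular, position $4L+1$ and all positions divisible by $4$ are blank.

We create the following vertices and edges.
\begin{itemize}
\item The \emph{sources} are the elements of $\Lambda^-$ and of $A\times[L]$. The \emph{sinks} are the elements of $\Lambda^+$. Group $g$ has hubs $y_{g,0},\dots,y_{g,4L}$.
\item The position of a tile $u$ holds one \emph{tile vertex} $v_{u,\xi}$ for each $\xi\in R_u$. A blank position holds one \emph{blank vertex}.
\item Each vertex at position $j$ of window $w$ in group $g$ has an \emph{entry edge} to $y_{g,j-1}$ and an \emph{exit edge} to $y_{g,j}$. Here $y_{g,-1}$ stands for $s(g,w)$, and $y_{g,4L+1}$ stands for $t(g,w)$.
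\item A batch with address $(ga,i)$ has a \emph{relay} vertex, adjacent to the source $(a,i)$ and to the hub $y_{g,4(i-1)}$.
\end{itemize}

We specify labels by ordering the edges; unspecified orders are arbitrary. The edges at sources come first and the edges at sinks come last. In between come the \emph{steps} $(g,w,j)$ for $0\le j\le4L$, in lexicographic order. Step $(g,w,j)$ consists of the exit edges of position $j$ and the entry edges of position $j+1$ in window $w$ of group $g$. All of them are incident with $y_{g,j}$. If both positions hold tiles, then these tiles are consecutive in a chain. In that case we sort the edges of the step by the first coordinate of $\xi$, putting exit edges first in case of a tie. Otherwise all exit edges come first. The edge from a relay to its hub is inserted just before the first step of the round of its batch.

\paragraph{The middle and the right half.}
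Each class has a \emph{class hub}, which is joined by \emph{middle edges} to all tile vertices of its tiles. We write $z(u)$ for the hub of the class of $u$. The middle edges come after all left edges.

The right half is built like the left half, using right chains, right colors, and second coordinates. It uses the same tile vertices and new copies of all other vertices. We reverse the order of its edges and place them after the middle edges. Call the resulting graph $\G_0$.

\paragraph{Demands and budget $K_0$.}
The left half has the \emph{window demands} $(s(g,w),t(g,w))$ for all $g$ and $w$. It also has a \emph{batch demand} $((a,i),z(u))$ for each tile $u$ of each batch, where $(ga,i)$ is the address of the batch. The right half has the corresponding demands with their two ends exchanged. Let $P_0$ be the set of all demands. With $B$ denoting the total number of blank vertices and relays, put $K_0:=5|U|+2B$.

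\begin{lemma}\label{lem:cover}
The graph $\G_0$ is happy and has a vertex cover of size $O(D)$ that contains the ends of all demands.
\end{lemma}
\begin{proof}
Every edge has its own label. Take all sources, sinks, hubs, and class hubs. Their number is at most $2(|\Lambda^-|+|A|L+|\Lambda^+|+|\Gamma|(4L+1))+15D=O(D)$. Every edge joins one of them to a tile vertex, a blank vertex, or a relay.
\end{proof}

The next lemma shows that no demand can be bypassed. It does not depend on the order of the middle edges, so by time reversal it also applies to the right half.

\begin{lemma}[Demand paths]\label{lem:paths}
The following holds for the demands of the left half.
\begin{enumerate}
\item[(a)] Every temporal path from $s(g,w)$ to $t(g,w)$ passes through positions $0,\dots,4L+1$ of window $w$ of group $g$, using the entry edge and the exit edge of one vertex at each position.
\item[(b)] Every temporal path for the batch demand of a tile $u$ starts with the two edges of the relay of its batch. It ends with a left edge and the middle edge of one tile vertex of $u$.
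\end{enumerate}
\end{lemma}
\begin{proof}
A path for such a demand ends with a left or middle edge, so it has no right edge. Its first edge leads to a blank vertex or a relay, after which all edges at sources have passed. From a sink, it could only continue to a blank vertex without later edges. From a class hub, it could only continue to a tile vertex without later left or middle edges. Hence all inner vertices of the path belong to a single group $g'$.

(a) The path starts through position $0$ of some window $w_1$ of $g'$ and ends through position $4L+1$ of some window $w_2\ge w_1$. By Lemma~\ref{lem:extremal}(b), we have $g'=g$ and $w_1=w_2=w$. All its inner edges thus lie in the steps of window $w$. These edges join consecutive hubs through the positions between them, and the claim follows.

(b) Let the batch of $u$ have color $\sigma$ and address $(ga,i)$. The path starts through the relay of a batch with some color $\sigma'$ and address $(g'a,i)$. It ends through a vertex of some tile $u'$ in the class of $u$. This tile has left color $\sigma$ and is placed in group $g'$, so $M_\sigma$ covers $g'$. It also covers $a$. Since $M_\sigma$ is induced, $g'a\in M_\sigma$. Hence $\sigma'=\sigma$ and $g'=g$, and the relay belongs to the batch of $u$.

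The path therefore reaches $y_{g,4(i-1)}$ at the start of round $\sigma+L-i$. Let $(ga,i')$ be the address of the batch of $u'$. Entry edges precede exit edges, and a relay entered from its hub is a dead end. So the path never moves to a hub of smaller index. As position $4(i-1)$ is blank, we get $i'\ge i$. On the other hand, the round $\sigma+L-i'$ of $u'$ is at least $\sigma+L-i$, so $i'\le i$. Thus $u$ and $u'$ lie in the same batch and the same class, which gives $u'=u$.
\end{proof}

\begin{lemma}[Completeness and soundness]\label{lem:core}
The \textsc{Chain Tiling} instance has a solution if and only if $(\G_0,P_0,K_0)$ is a yes-instance of \TSN.
\end{lemma}
\begin{proof}
Given a solution $\xi_u=(\alpha_u,\beta_u)$, keep the five edges of each $v_{u,\xi_u}$ and all edges at blank vertices and relays. These are $K_0$ edges. The inequalities ensure that the kept edges of each window form a temporal path. For the batch demand of $u$ in the left half, go through the relay, wait at its hub for the window of $u$, follow the window path to $v_{u,\xi_u}$, and take the middle edge. The right half is symmetric.

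Conversely, let $H$ satisfy all demands. By Lemma~\ref{lem:paths}, $H$ contains all edges at blank vertices and relays. For each tile, it also contains an entry edge and an exit edge in each half, and a middle edge. If $|H|\le K_0$, it contains exactly one edge of each of these five kinds. By Lemma~\ref{lem:paths}(a), the two left edges of a tile share their tile vertex. By Lemma~\ref{lem:paths}(b), the middle edge is incident with the same vertex. Symmetrically, so are the two right edges. Hence $H$ selects one pair $\xi_u\in R_u$ for every tile. Since the window paths are temporal, these pairs satisfy all inequalities.
\end{proof}

\paragraph{TC gadget.}
We pass to \MTS in two steps. The first makes the set of demands a product.

\begin{lemma}\label{lem:product}
Let $(\G_0,P_0,K_0)$ be a feasible instance with $\G_0$ happy and $P_0\neq\emptyset$. Let $X_0$ be a vertex cover containing the ends of all demands. In polynomial time one can construct an equivalent feasible instance $(\G_1,S\times T,K_1)$ such that $\G_1$ is happy, $S\cap T=\emptyset$, and $S\cup T$ is contained in a vertex cover of size $O(|X_0|)$.
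\end{lemma}
\begin{proof}
Let $S_0$ and $T_0$ be the sets of first and second ends of demands, and let $*$ be a new symbol. Add vertices $s^{\mathrm{in}}$ and $\hat s$ for $s\in S_0$, vertices $t^{\mathrm{out}}$ for $t\in T_0\cup\{*\}$, and a vertex $p_{s,t}$ for each such pair $(s,t)$. The edges get distinct labels in the following order:
\begin{enumerate}
\item $s^{\mathrm{in}}s$ for $s\in S_0$;
\item $\hat s\,p_{s,t}$ for $(s,t)\in P_0$;
\item $s^{\mathrm{in}}\hat s$ for $s\in S_0$;
\item $\hat s\,p_{s,t}$ for $(s,t)\notin P_0$;
\item the edges of $\G_0$, in their original order;
\item $t\,t^{\mathrm{out}}$ for $t\in T_0$, and all edges $p_{s,t}t^{\mathrm{out}}$.
\end{enumerate}
Let $S$ consist of all $s^{\mathrm{in}}$ and $\hat s$, and let $T$ consist of all $t^{\mathrm{out}}$. Then $X_0\cup S\cup T$ is a vertex cover.

The only temporal path from $\hat s$ to $t^{\mathrm{out}}$ goes through $p_{s,t}$. If $(s,t)\notin P_0$, then $s^{\mathrm{in}},\hat s,p_{s,t},t^{\mathrm{out}}$ is a temporal path. For $t=*$ it is the only one with these ends. If $(s,t)\in P_0$, the temporal paths from $s^{\mathrm{in}}$ to $t^{\mathrm{out}}$ are exactly the temporal $s$--$t$ paths of $\G_0$, extended by $s^{\mathrm{in}}s$ and $t\,t^{\mathrm{out}}$. So a set of edges satisfies $S\times T$ if and only if it contains all new edges and satisfies $P_0$ inside $\G_0$. Let $K_1$ be $K_0$ plus the number of new edges.
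\end{proof}

The second step has two variants. We need variant~(b) in Section~\ref{sec:strict}.

\begin{lemma}\label{lem:tc}
Let $(\G_1,S\times T,K_1)$ be a feasible instance, where $S$ and $T$ are disjoint and nonempty and $\G_1$ has vertex cover number $d_1$.
\begin{enumerate}
\item[(a)] If $\G_1$ is happy, the instance reduces in polynomial time to \MTS on a happy graph with $d\le d_1+|S|+|T|+4$.
\item[(b)] In the strict setting, the instance reduces in polynomial time to \MTS on a simple graph with $d\le d_1+6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V_1$ be the vertex set of $\G_1$. Add routers $\ra,\rb,\rc,\re$ and vertex sets $R_S=\{r_s:s\in S\}$ and $R_T=\{r_t:t\in T\}$. In variant~(a), the vertices $r_s$ and $r_t$ are all distinct. In variant~(b), each of $R_S$ and $R_T$ is a single vertex. Fix $r^-\in R_S$ and $r^+\in R_T$. The edges form ten consecutive blocks:
\begin{enumerate}
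\item $\rc r^+$;
\item $\ra v$ for $v\in(V_1\setminus S)\cup(R_T\setminus\{r^+\})\cup\{\rb\}$;
\item $sr_s$ for $s\in S$;
\item $\rb r$ for $r\in R_S$, with $\rb r^-$ last;
\item $\re\ra$, then $\ra\rc$, then $\rc\rb$;
\item the edges of $\G_1$, with their original order and ties;
\item $\re r$ for $r\in R_T$, with $\re r^+$ first;
\item $tr_t$ for $t\in T$;
\item $\rc v$ for $v\in(V_1\setminus T)\cup(R_S\setminus\{r^-\})\cup\{\re\}$;
\item $\ra r^-$.
\end{enumerate}
The new edges have distinct labels, except that in variant~(b) each of blocks 3 and 8 has a single label. The graph is simple, and it is happy in variant~(a). To obtain a vertex cover, extend one of $\G_1$ by the routers and by $S\cup T$ in variant~(a), or by the routers and $r^-,r^+$ in variant~(b). Let $F$ be the set of new edges. We show that the spanners are exactly the sets $F\cup H_1$ where $H_1$ satisfies $S\times T$ in $\G_1$. The budget $K_1+|F|$ then gives an equivalent instance.

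\emph{Every such set is a spanner.} A vertex reaches all others if it is at $r^+$ or $\re$ in time for the edge $\re r^+$, at $\rc$ in time for $\rc\rb$, and at $\ra$ before block 10. Indeed, it can then use blocks 7 and 8, the edge $\rc\rb$, and blocks 9 and 10. The condition holds for $\ra$, for $\re$, and for all vertices listed in block 2, by the edges $\re\ra$ and $\ra\rc$. It also holds for $\rc$ and $r^+$, by the edges $\rc r^+$ and $\ra\rc$.

The remaining vertices are those of $S\cup R_S$. They reach $\rb$ in block 4. From there they reach $r^-$ and then $\ra$, as well as $\rc$ and then all vertices listed in block 9. Each vertex of $R_S$ reaches a vertex of $S$ in block 3. So all of them reach $T$ through $H_1$, and $R_T$ in block 8.

\emph{Every spanner has this form.} We first note:
\begin{quote}
$(\star)$ A temporal walk that uses $\ra\rc$, $\rc\rb$, or an edge of block 4, 9, or 10 does not end in $T$.
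\end{quote}
This is because it can continue only in blocks 4, 5, 9, and 10, which contain no edge at $T$.

Consider a temporal path from $S$ to $T$. After an edge of block 3, its next edge would lie in block 4, 9, or 10; in variant~(b) this uses strictness. By $(\star)$, the path therefore starts in block 6. It cannot use block 9, and an edge of block 8 leads to a dead end in $R_T$. So the path lies in $\G_1$.

It remains to show that every edge of $F$ is necessary. Paths ending at $\rb$ use only blocks 1--5. Within these blocks, each $v\neq\rb$ listed in block 2 has only the edge $\ra v$. Each $s\in S$ has only the path $s,r_s,\rb$, and $\re$ has only the path $\re,\ra,\rc,\rb$. By $(\star)$, every path from $\rb$ to $T$ starts with $\rb\ra$, and every path from $\rc$ to $T$ starts with $\rc r^+$. This accounts for blocks 1--5. For blocks 7--10, reverse time and exchange $\ra\leftrightarrow\rc$, $\rb\leftrightarrow\re$, $S\leftrightarrow T$, and $r^-\leftrightarrow r^+$. The construction keeps its form, since blocks 5 and 6 are vertex-disjoint and their relative order is irrelevant.
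\end{proof}

Theorem~\ref{thm:hard} follows from Lemmas~\ref{lem:chain}, \ref{lem:cover}, \ref{lem:core}, \ref{lem:product}, and~\ref{lem:tc}(a), because $D=O(\sqrt k)$ and all steps take polynomial time.

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Suppose that time $2^{O(d^c)}n^{O(d^{2-\varepsilon})}$ is possible, where $c\ge1$ and $0<\varepsilon\le1$. A \textsc{3-SAT} formula of size $N$ is equivalent to a \CSP instance with $O(N)$ variables, constant domain size, and bounded degree. Apply Proposition~\ref{prop:embed} with $k=\Theta(N^{1/(c+2)})$, followed by Theorem~\ref{thm:hard}. We obtain $d=O(\sqrt k)$ and $\log n=O((N/k)\log k)$. The logarithm of the total running time is $O(k^{c/2}+Nk^{-\varepsilon/2}\log k)$. This is $O(N^{1-\delta})$ for some $\delta>0$.
\end{proof}

\section{XP-Algorithms for Vertex Cover Number}\label{sec:algo}

In this section, temporal graphs need be neither simple nor proper.

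\begin{theorem}\label{thm:algo}
The following holds for both the \textsc{Min-Label} and the \textsc{Min-Edge} version.
\begin{enumerate}
\item[(a)] In the non-strict setting, and hence on proper graphs, one can compute in time $2^{O(d^2\log d)}n^{O(d)}$ a list of \CSP instances, each of polynomial size and with $O(d^2)$ constraints, such that the input is a yes-instance if and only if one of them is satisfiable. In particular, \MTS can be solved in time $n^{O(d^2)}$.
\item[(b)] In the strict setting, \MTS can be solved in time $n^{O(d\,3^d)}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:equiv}
For $1\le\alpha\le2$, the following are equivalent, where $f$ denotes some computable function in each case.
\begin{enumerate}
\item \MTS on happy graphs can be solved in time $f(d)\,n^{O(d^\alpha)}$.
\item Both non-strict versions can be solved on all temporal graphs in time $f(d)\,n^{O(d^\alpha)}$.
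\item \CSP with $k$ constraints can be solved in time $f(k)\,n^{O(k^{\alpha/2})}$.
\end{enumerate}
The statements are also equivalent with the exponents $o(d^2)$, $o(d^2)$, and $o(k)$.
\end{corollary}
\begin{proof}
The first statement implies the third by Theorem~\ref{thm:hard}. The third implies the second by Theorem~\ref{thm:algo}(a). The second includes the first.
\end{proof}

Throughout the section, $X$ is a minimum vertex cover, which can be found in time $2^dn^{O(1)}$, and $I=V\setminus X$. In both versions, the cost of a set of time edges is the cost of its part inside $X$ plus the sum, over $v\in I$, of the cost of its part at $v$.

\paragraph{Non-strict paths.}
The following lemma describes spanners in terms of $2d$ thresholds.

\begin{lemma}[Threshold lemma]\label{lem:threshold}
In the non-strict setting, $H\subseteq\E$ is a spanner if and only if there are $\tau_x,\rho_x\in\{0,\dots,n+1\}$ for $x\in X$ such that:
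\begin{enumerate}
\item[(i)] for all $x,y\in X$, we have $\tau_x\le\rho_y$, and $H$ contains a possibly empty temporal walk from $x$ to $y$ with labels in $[\tau_x,\rho_y]$;
\item[(ii)] every $v\in I$ has time edges $(vx,t),(vy,t')\in H$, possibly equal, with $t\le\tau_x$ and $t'\ge\rho_y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Under (i) and (ii), any vertex is at some $x\in X$ by time $\tau_x$, and any vertex can be reached from some $y\in X$ starting at time $\rho_y$. Condition (i) joins these two pieces.

Conversely, let $H$ be a spanner. Choose an earliest and a latest time edge of $H$ at each $v\in I$. Let $\tau_x$ be the largest label of a chosen earliest edge incident with $x$, or $0$ if there is none. Let $\rho_y$ be the smallest label of a chosen latest edge incident with $y$, or $n+1$ if there is none. Then (ii) holds.

Let $u\in I$ be a vertex defining $\tau_x$, or $u=x$ if there is none. Define $w$ from $\rho_y$ in the same way. All labels of $H$ at $u$ are at least $\tau_x$, and all labels at $w$ are at most $\rho_y$. A temporal path from $u$ to $w$ thus has its labels in $[\tau_x,\rho_y]$. This path, or any edge at $u$ if $u=w$, shows that $\tau_x\le\rho_y$. Extending the path by the chosen edges $xu$ and $wy$, where needed, proves (i).
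\end{proof}

For fixed thresholds, let $b(v)\in\{1,2,\infty\}$ be the least cost of a set of time edges at $v\in I$ that satisfies (ii) for $v$. We describe the rest of a spanner by a single object, similar to the templates of~\cite{CDMZ}.

\begin{definition}
A \emph{pattern} is a multigraph $Q$ with at most $4d^2$ edges on $X\cup J$, where $J$ is an independent set of at most $d^2$ placeholders. It comes with a subtree $Q_x\supseteq X$ rooted at each $x\in X$, having at most $2d$ edges. Each $j\in J$ comes with a number $b_j\in\{1,2\}$ and two designated incident edges, possibly equal.

A \emph{realization} maps $J$ injectively into $I$, fixes $X$, and maps each edge of $Q$ to a time edge with the corresponding ends, so that:
\begin{itemize}
\item the labels of $Q_x$ are at least $\tau_x$ and do not decrease away from the root, and the edge entering any $y\in X$ has label at most $\rho_y$;
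\item if $j$ is mapped to $v$, then $b(v)=b_j$ and the designated edges of $j$ satisfy (ii) for $v$.
\end{itemize}
The \emph{value} of the pattern is $\operatorname{cost}(Q)+\sum_{v\in I}b(v)-\sum_{j\in J}b_j$. Here $\operatorname{cost}(Q)$ counts edges in the \textsc{Min-Label} version and adjacent pairs in the \textsc{Min-Edge} version.
\end{definition}

\begin{algorithm}\label{alg:nonstrict}
Enumerate all thresholds with $\max_x\tau_x\le\min_y\rho_y$, and all patterns of value at most $K$. Accept if one of these patterns has a realization.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:algo}(a)]
Given a realization, add to its image a cheapest set satisfying (ii) at each vertex of $I$ outside the image. By Lemma~\ref{lem:threshold} the result is a spanner, and its cost is at most the value of the pattern.

Conversely, let $H$ be a spanner with thresholds as in Lemma~\ref{lem:threshold}. For each $x\in X$, apply Lemma~\ref{lem:forest} with the single start vertex $x$ and start time $\tau_x$. Take the union of the $d$ trees. For each vertex of $I$ in this union, add edges of $H$ that witness (ii). This is a realized pattern. Every other $v\in I$ contributes at least $b(v)$ to the cost of $H$, so the value is at most that cost. Hence Algorithm~\ref{alg:nonstrict} is correct.

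There are $n^{O(d)}$ choices of thresholds and $2^{O(d^2\log d)}$ patterns. To express realizability, use one variable for each placeholder and one for each edge of $Q$. The incidences and the conditions between consecutive tree edges give $O(d^2)$ binary constraints. All other conditions, except injectivity, restrict the values of single variables and can be merged into these constraints or added as $O(d^2)$ further ones.

Injectivity is handled by color coding. By~\cite{NSS}, one can construct in time $2^{O(d^2)}n^{O(1)}$ a family of maps $I\to J$ such that every set of $|J|$ vertices is mapped bijectively by some member. Compose the members with all permutations of $J$. For each resulting map $\chi$, output the instance in which $j$ is restricted to $\chi^{-1}(j)$. This gives the required list. Solving each instance by exhaustive search takes total time $n^{O(d^2)}$.
\end{proof}

\paragraph{Strict paths.}
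Lemma~\ref{lem:threshold} fails for strict paths, because a vertex may need several edges with the same label. We replace thresholds by profiles. A \emph{profile} is a map $p\colon X\to\{0,\dots,n\}\cup\{\infty\}$. It \emph{leads to} $w$ in $H$ if, for some $x$ with $p(x)<\infty$, there is a possibly empty strict walk in $H$ from $x$ to $w$ with all labels greater than $p(x)$. Decreasing a profile pointwise preserves this property.

For $u\in I$, let $p_u(x)$ be the least label of $ux$ in $H$, or $\infty$ if there is none. For $u\in X$, let $p_u$ be $0$ at $u$ and $\infty$ elsewhere. Then $u$ reaches $w\ne u$ in $H$ if and only if $p_u$ leads to $w$.

\begin{lemma}[Representative lemma]\label{lem:rep}
Let $H$ be a spanner in the strict setting. There are a set $R\subseteq V$ with $|R|\le d+3^d$ and profiles $q_r$ for $r\in R$ such that $q_r$ leads in $H$ to every vertex other than $r$, and every $u\in V$ satisfies $p_u\le q_r$ for some $r\in R$.
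\end{lemma}
\begin{proof}
Put every $x\in X$ into $R$, with $q_x=p_x$. For $u\in I$, let $p_u^t$ arise from $p_u$ by replacing all values greater than $t$ by $\infty$. Let $t(u)$ be the least $t$ such that $p_u^t$ leads to all vertices other than $u$. The \emph{type} of $u$ is the pair of disjoint sets
\[
Y=\{x:p_u(x)<t(u)\},\qquad Z=\{x:p_u(x)=t(u)\}.
\]
For each of the at most $3^d$ types that occur, put into $R$ a vertex $r$ of that type with maximum $t(r)$. Set $q_r=p_r^{t(r)}$.

Let $u$ have the same type $(Y,Z)$ as $r$. The inequality $p_u\le q_r$ holds on $Z$ by the choice of $r$, and it is trivial outside $Y\cup Z$. Suppose that $p_r(y)<p_u(y)$ for some $y\in Y$. Starting at $y$ after time $p_r(y)$, we can go to $u$ at time $p_u(y)$, and then to any vertex of $Z$ at time $t(u)\le t(r)$. Thus everything reachable from $Z$ after time $t(r)$ is reachable from $y$ after time $p_r(y)$. So $p_r^{t(r)-1}$ already leads to all vertices other than $r$, contradicting the definition of $t(r)$.
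\end{proof}

\begin{algorithm}\label{alg:strict}
Enumerate all sets $R$ with $|R|\le d+3^d$, all profiles $(q_r)_{r\in R}$, and all sets $C$ of at most $4d|R|$ time edges. For each $u\in I$, find a cheapest set $O_u$, consisting of the edges of $C$ at $u$ and at most $2d$ further time edges at $u$, that satisfies the following conditions. The profile $p_u$ is computed from $O_u$.
\begin{enumerate}
\item $p_u\le q_r$ for some $r\in R$.
\item $p_u$ leads in $C$ to every vertex of $R\setminus\{u\}$.
\item If $u\notin R$, then every $q_r$ leads to $u$ in $C\cup O_u$.
\end{enumerate}
Check the same conditions for each $u\in X$, with $O_u=\emptyset$ and $p_u$ as defined above. Accept if, for some choice, all conditions hold and $C\cup\bigcup_uO_u$ has cost at most $K$.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:algo}(b)]
There are $n^{O(d\,3^d)}$ choices in the enumeration and $n^{O(d)}$ candidates for each $O_u$, which gives the running time.

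If the algorithm accepts, let $u\neq w$. If $w\in R$, then $u$ reaches $w$ by condition~2. Otherwise, it does so by condition~1 for $u$ and condition~3 for $w$. Hence the computed set is a spanner.

Conversely, let $H$ be a spanner of cost at most $K$, and take $R$ and $(q_r)$ from Lemma~\ref{lem:rep}. For each $r\in R$, apply Lemma~\ref{lem:forest} twice. First use the start times $q_r$, to preserve earliest arrival times at $X$. Then reverse time and start at $r$, to preserve the latest departure times from $X$ to $r$. Let $C$ be the union of these forests. For $u\in I$, let $O_u$ contain the edges of $C$ at $u$, together with the earliest and the latest time edge of $H$ between $u$ and each neighbor.

The profiles $p_u$ are the same as in $H$, so condition~1 holds. Condition~2 holds because latest departure times are preserved. For $u\in X\setminus R$, condition~3 holds because earliest arrival times are preserved. For $u\in I\setminus R$, take a walk in $H$ from $q_r$ to $u$, with last edge $(yu,t)$. In $C$, the profile $q_r$ still reaches $y$ before time $t$, and $O_u$ contains an edge $yu$ with label at least $t$. All these sets are contained in $H$. Since the cost is additive over the vertices of $I$, the algorithm accepts.
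\end{proof}

\section{Hardness for Strict Temporal Paths}\label{sec:strict}

We finally show that the exponential growth of the exponent in Theorem~\ref{thm:algo}(b) cannot be avoided. The graphs are simple, so the result applies to both versions.

\begin{theorem}\label{thm:strict}
$k$-\textsc{Clique} reduces in polynomial time to \MTS in the strict setting on simple temporal graphs with $d\le4\log k+O(1)$. Under Weak ETH, this problem cannot be solved in time $2^{2^{O(d)}}n^{O(2^{cd})}$ for any constant $c<1/4$.
\end{theorem}

We reduce from \textsc{Grid Tiling with $\le$}. Each cell of an $\ell\times\ell$ grid has a relation $R\subseteq[q]^2$. We must choose a pair from each relation so that first coordinates are non-decreasing along rows and second coordinates are non-decreasing along columns. There is a polynomial-time reduction from $k$-\textsc{Clique} to this problem with $\ell=O(k)$; see~\cite{MS} and~\cite[Theorems 14.28 and 14.30]{Book}. We assume $\ell\ge2$.

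The idea is that seven hubs suffice if every demand may have its own terminals outside the cover. Simultaneous edges then let $O(\log\ell)$ further cover vertices connect all pairs of terminals that are not demands.

\paragraph{Grid gadget.}
Number the cells $0,\dots,\ell^2-1$ row by row. For each cell $i$, create one vertex per pair of its relation. The edges get distinct labels and form three phases.

In phase one let $\delta=1$. Create hubs $y_0,y_1,y_2$, and write $y(j)=y_{\lfloor j/\delta\rfloor\bmod3}$. The phase has steps $0,\dots,\ell^2-1+\delta$. Each vertex of cell $i$ has an entry edge to $y(i)$ in step $i$ and an exit edge to $y(i+\delta)$ in step $i+\delta$. If cells $i$ and $i+\delta$ are neighbors in the grid, sort the edges of step $i+\delta$ by first coordinate, with exit edges first in case of a tie. In all other steps, put exit edges first.

Phase two has one hub $z$, and its step $i$ joins $z$ to all vertices of cell $i$. Phase three is like phase one, with three new hubs, $\delta=\ell$, and second coordinates.

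A demand \emph{from} a hub before a given step \emph{to} a hub after a given step is a pair of new vertices of degree one. The first is joined to the first hub just before its step, and the second is joined to the second hub just after its step. We create these demands:
\begin{enumerate}
\item[(i)] in phases one and three, for $0\le i<\ell^2-\delta$: from $y(i)$ before step $i$ to $y(i+2\delta)$ after step $i+2\delta$;
\item[(ii)] for every cell $i$: from $y(i+1)$ before step $i+1$ of phase one to $z$ after step $i$ of phase two;
\item[(iii)] for every cell $i$: from $z$ before step $i$ of phase two to $y(i)$ after step $i$ of phase three.
\end{enumerate}
Denote the demands by $(s_j,t_j)$ for $0\le j<m$, where $3\le m\le4\ell^2$. Call the graph $\G_0$. Its seven hubs form a vertex cover.

\begin{lemma}\label{lem:grid}
The grid instance has a solution if and only if $5\ell^2+2m$ edges of $\G_0$ can satisfy all demands.
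\end{lemma}
\begin{proof}
Within phase one or three, passing through a cell vertex takes exactly $\delta$ steps and increases the hub index by one modulo three. A path for demand (i) needs at least two such passes and has $2\delta$ steps available. It therefore uses the entry and exit edges of a vertex of cell $i$, followed by those of a vertex of cell $i+\delta$. Every cell occurs in such a demand in both phases.

A path for demand (ii) enters $z$ from a vertex of a cell $i'\le i$. It has reached that vertex in a step of phase one numbered at least $i+1$. Hence $i'=i$, and the path uses the exit edge of that vertex. Similarly, a path for demand (iii) leaves $z$ towards a cell $i'\ge i$ and continues in a step of phase three numbered at most $i$. Again $i'=i$, and the path uses the entry edge.

So every solution contains the $2m$ terminal edges and, for each cell, an edge of each of the five kinds. With $5\ell^2+2m$ edges there is exactly one of each kind, and the paths just described show that all five meet in one vertex. The demands (i) then give the required inequalities. Conversely, a solution of the grid instance selects one vertex per cell, and the edges at these vertices and at the terminals contain all the described paths.
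\end{proof}

\paragraph{Address gadget.}
Let $h=\lceil\log m\rceil\ge2$, and write $j_b$ for the $b$th binary digit of $j$, where $b\in[h]$. Each digit takes both values among $0,\dots,m-1$. Add \emph{address vertices} $o$ and $x_b^0,x_b^1$, and terminals $s^b,t^b$, for all $b\in[h]$. With one common label before all edges of $\G_0$, join every $s_j$ to each $x_b^{j_b}$, and join every $s^b$ to $x_b^0,x_b^1,o$. With one common label after all edges of $\G_0$, join every $t_j$ to each $x_b^{1-j_b}$, and join every $t^b$ to $x_b^0,x_b^1,o$. Let $S$ consist of all $s_j$ and $s^b$, and let $T$ consist of all $t_j$ and $t^b$.

\begin{lemma}\label{lem:address}
In the strict setting, a set of edges satisfies $S\times T$ if and only if it contains all new edges and satisfies the demands $(s_j,t_j)$ inside $\G_0$.
\end{lemma}
\begin{proof}
By strictness, a path from $S$ to $T$ either lies in $\G_0$ or consists of two edges through an address vertex. Paths of the second kind exist for all pairs of $S\times T$ except the pairs $(s_j,t_j)$. The pairs $(s_j,t^b)$ and $(s^b,t_j)$, and the pairs $(s^b,t^{b'})$ with $b\ne b'$, each have exactly one path. These paths together contain all new edges.
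\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The hubs and address vertices form a vertex cover of size $2h+8$. Lemmas~\ref{lem:grid}, \ref{lem:address}, and~\ref{lem:tc}(b) give an equivalent instance of \MTS with $d\le2h+14\le4\log k+O(1)$.

For the second claim, take a \textsc{3-SAT} formula of size $N$ and split its clauses evenly into $k=\Theta(N^\gamma)$ groups. Form a graph on the satisfying assignments of the groups, joining consistent assignments of different groups. It has $2^{O(N/k)}$ vertices, and it has a $k$-clique exactly when the formula is satisfiable. After our reduction, the supposed algorithm runs in time $2^{O(k^{c'}+Nk^{4c-1})}$ for some constant $c'$ independent of $\gamma$, where we may assume $c\ge0$. For sufficiently small $\gamma>0$, this contradicts Weak ETH.
\end{proof}

\section{Conclusion}

With vertex cover number $d$, \MTS on happy graphs has the same exponent as \CSP with $\Theta(d^2)$ constraints, up to constant factors and an additive $O(d)$. The same holds on all temporal graphs for non-strict paths, while strict paths raise the exponent to $2^{\Theta(d)}$ under Weak ETH. We do not determine the exponent of \CSP itself. In particular, Weak ETH does not exclude exponent $o(d^2)$, and our lower bounds under this hypothesis restrict the factor $f(d)$. We close with two questions.
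\begin{enumerate}
\item What is the base of the exponent for strict paths? Our bounds place it between $2^{1/4}$ and $3$.
\item Can the enumeration of $n^{O(d)}$ thresholds in Theorem~\ref{thm:algo}(a) be avoided? A reduction without it would place the non-strict problem in W[1].
\end{enumerate}

\end{document}
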